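\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Simultaneous Messages Cost of\\ Addressing Long Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the generalized addressing problem, each of $k$ players sees a table of $N$ entries and all but one of $k$ inputs. Each sends one message to a referee, who knows the inputs and must output the entry that they address. A counting argument from the 1990s shows that $\Omega(N^{1/k})$ entries' worth of communication is needed, and whether this bound can be attained has remained open. We show that it can when the entries are long. There are three main results: 1) for every address function, $k\lceil N^{1/k}\rceil$ entries' worth of communication suffices, and the optimal order becomes $N^{t/k}$ when each player misses $t$ cyclically consecutive inputs; 2) the tradeoff among the players is, up to factors depending only on $k$, that the product of their costs be at least $N$; and 3) entries of length polynomial in $N$ suffice to come within any $\delta>0$ of the optimal exponent. The protocols apply a coded caching scheme repeatedly, passing the interference left by one player to the next. As a consequence, no collection of linear information inequalities can improve the order of the classical lower bound. The case of single-bit entries is not resolved.
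\end{abstract}

\section{Introduction}

The simultaneous messages model is the non-interactive form of number-on-the-forehead communication \cite{CFL}. It has been studied largely because strong lower bounds in it imply circuit lower bounds \cite{HG,PRS,BGKL}. A central example is the \emph{generalized addressing function} \cite{BKL,BGKL}. A table $W$ is indexed by a group of order $N$, and the inputs $x_1,\ldots,x_k$ are group elements. Player $i$ sees $W$ and every input except $x_i$. The referee sees the inputs but not $W$, receives one message from each player, and must output the entry at $x_1x_2\cdots x_k$. The case of two players and a cyclic group is the Sum-Index problem \cite{Pudlak}, which also gives lower bounds on distance labels in sparse graphs \cite{KUV}.

Measure the total communication $R$ in units of one entry. Babai, Kimmel and Lokam \cite{BKL,BGKL} and Pudl\'ak, R\"odl and Sgall \cite{PRS} proved the lower bound
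\begin{align}
R=\Omega\big(N^{1/k}\big); \label{eq:knownlower}
\end{align}
see also \cite{NWrounds}. The upper bounds that we are aware of are much larger. For elementary abelian $2$-groups, the protocols in \cite{BKL,AL} give
\begin{align}
R=O\big(N^{0.73}\big)\ \text{ for }k=2,\qquad R=N^{O((\log k)/k)}\ \text{ for fixed }k. \label{eq:knownbinary}
\end{align}
For Sum-Index, the protocol of Ambainis \cite{Ambainis} gives
\begin{align}
R=O\big(N(\log N)^{1/4}\,2^{-\sqrt{\log N}}\big). \label{eq:knowncyclic}
\end{align}
These papers often count the referee as a player, so their number of players is our $k+1$.

The gap has persisted for three decades. Although the bounds were stated for single-bit entries, they hold for entries of any length $L$. The argument for \eqref{eq:knownlower} does not depend on $L$, and the protocols can be run bit by bit. It is therefore natural to ask for the optimal cost when $L$ is large, as is customary in information theory. The answer also decides whether a better use of entropy inequalities could improve \eqref{eq:knownlower}.

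In this work we answer this question for every fixed $k$ and every group, abelian or not. The protocols do not use the group structure at all. The results are as follows.
\begin{enumerate}
\item \emph{The optimal order.} For long entries the optimal cost lies between $\frac12\lfloor N^{1/k}\rfloor$ and $k\lceil N^{1/k}\rceil$. More generally, it is $\Theta(N^{t/k})$ if each player misses $t$ cyclically consecutive inputs.
\item \emph{The tradeoff among the players.} For $r_1,\ldots,r_k\geq0$, individual costs $O(N^{r_1}),\ldots,O(N^{r_k})$ are achievable if and only if $r_1+\cdots+r_k\geq1$.
\item \emph{Entries of polynomial length.} For every $\delta>0$, the cost $O(N^{t/k+\delta})$ is achieved with $L$ polynomial in $N$. For linear protocols and general address functions, polynomial length is necessary.
\end{enumerate}

The starting point is coded caching, introduced by Maddah-Ali and Niesen \cite{MAN}. With two players, one message can serve as a cache and the other as a multicast transmission. For $k=2$, our upper bound $O(\sqrt N)$ is thus a reinterpretation of their scheme. Used in this way, coded caching gains nothing from further players. The new step is to avoid sending the cache. The referee needs only one linear function of it, namely the interference in the multicast transmission. Computing that function is a problem of the same kind on a smaller table, and the next player can treat it in the same way.

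Several ingredients come from earlier work. Wan et al. \cite{WSJTC} showed that coded caching can deliver linear combinations of files at no extra load. Our first code is essentially a placement delivery array of Yan et al. \cite{YCTC}. Our second code reduces the entry length by using the designs of Nisan and Wigderson \cite{NWdesign}. It is in the spirit of the schemes built from Ruzsa--Szemer\'edi graphs and hypergraphs \cite{AMS,STD,SZG}. A comparable drop in cost for long data was found by Applebaum and Arkis \cite{AA} for conditional disclosure of secrets.

Our results do not improve \eqref{eq:knownbinary} or \eqref{eq:knowncyclic} for $L=1$. They do show that any improvement in the order of \eqref{eq:knownlower} must use the fact that the entries are short.

Section~\ref{sec:formulation} defines the problem, and Section~\ref{sec:results} states the three main results. Section~\ref{sec:elimination} proves the elimination lemma on which all the protocols rest. Section~\ref{sec:codes} gives two codes and derives the upper bounds, and Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:conclusion} concludes. Two counting arguments are left to the appendices.

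\section{Problem Formulation}\label{sec:formulation}

Write $[1:n]=\{1,\ldots,n\}$. Logarithms are to base $2$, and $h$ is the binary entropy function. Throughout, $N\geq2$, $k\geq2$ and $1\leq t\leq k-1$. Constants in asymptotic notation may depend on $k$.

A \emph{table} $W=(W_1,\ldots,W_N)$ has entries $W_j\in\F_2^L$. The \emph{input} is $x=(x_1,\ldots,x_k)$, an element of a product of finite sets $\cX=\cX_1\times\cdots\times\cX_k$. For $I\subseteq[1:k]$, we write $x_I$ and $\cX_I$ for the restrictions to the coordinates in $I$. An \emph{address function} is any map
\begin{align}
d:\cX\to[1:N].
\end{align}
It is \emph{Latin} if fixing any $k-1$ inputs makes it a bijection from the remaining input set to $[1:N]$. The product of $k$ elements of a group of order $N$ is Latin.

There are $k$ players. Player $i$ does not see the inputs indexed by
\begin{align}
U_i=\{i,i+1,\ldots,i+t-1\},
\end{align}
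where indices are taken modulo $k$. The case $t=1$ is the number-on-the-forehead model, and in the case $t=k-1$ each player sees a single input. Player $i$ sends a message
\begin{align}
M_i=\varphi_i\big(W,x_{U_i^c}\big)\in\{0,1\}^{R_iL},
\end{align}
and the referee must recover the addressed entry for all $W$ and $x$:
\begin{align}
\psi(x,M_1,\ldots,M_k)=W_{d(x)}.
\end{align}
The number $R_i$ is the \emph{cost of player $i$}, and $R_1+\cdots+R_k$ is the \emph{cost} of the protocol. The protocol is \emph{linear} if every $\varphi_i$ is $\F_2$-linear in $W$.

Let $R^*_L(d,t)$ be the least cost with entries of length $L$, and let
\begin{align}
R^*_\infty(d,t)=\inf_{L\geq1}R^*_L(d,t).
\end{align}
A tuple $(R_1,\ldots,R_k)$ is \emph{achievable} if for some $L$ there is a protocol whose individual costs are at most these values.

\begin{remark}
Padding each entry with zeros and cutting it into blocks of length $L_0$ gives
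\begin{align}
R^*_L(d,t)\leq\Big(1+\frac{L_0}{L}\Big)R^*_{L_0}(d,t). \label{eq:padding}
\end{align}
This operation preserves linearity. In particular, $R^*_\infty(d,t)$ is the limit of $R^*_L(d,t)$ as $L\to\infty$.
\end{remark}

\section{Three Main Results}\label{sec:results}

The upper bounds stated here are proved in Section~\ref{sec:apply}, and the lower bounds in Section~\ref{sec:lower}.

\subsection{The Optimal Order}

\begin{theorem}[Optimal order]\label{thm:order}
\leavevmode
\begin{enumerate}[(i)]
\item For every address function $d$, a linear protocol achieves
\begin{align}
R^*_\infty(d,t)\leq k\big\lceil N^{1/k}\big\rceil^{t}.
\end{align}
\item If $d$ is Latin, then for every $L$,
\begin{align}
R^*_L(d,t)\geq\frac12\big\lfloor N^{1/k}\big\rfloor^{t}.
\end{align}
\end{enumerate}
\end{theorem}

Hence $R^*_\infty(d,t)=\Theta(N^{t/k})$ for every Latin address function. Part (ii) is a version of the classical bound \eqref{eq:knownlower}, and the main content is part (i).

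The theorem also determines the strength of the entropy method for this problem. Take one variable for each entry $W_j$, and one variable $M_i(x_{U_i^c})$ for each player and each value of the inputs that the player sees. The associated entropic linear program \cite{Yeung} minimizes $R_1+\cdots+R_k$ over real set functions $H$ on these variables, subject to
\begin{align}
H(W_{\cJ})&=|\cJ|, &&\cJ\subseteq[1:N], \label{eq:lp1}\\
H\big(M_i(x_{U_i^c})\,\big|\,W\big)&=0,\quad H\big(M_i(x_{U_i^c})\big)\leq R_i, &&i\in[1:k],\ x\in\cX,\\
H\big(W_{d(x)}\,\big|\,M_1(x_{U_1^c}),\ldots,M_k(x_{U_k^c})\big)&=0, &&x\in\cX, \label{eq:lp3}
\end{align}
and to a chosen family of information inequalities.

\begin{corollary}\label{cor:lp}
Impose, along with \eqref{eq:lp1}--\eqref{eq:lp3}, any family of homogeneous linear inequalities that hold for the dimensions of sums of subspaces over $\F_2$. The value of the resulting program is at most $k\lceil N^{1/k}\rceil^t$.
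\end{corollary}

\begin{proof}
Run the protocol of Theorem~\ref{thm:order}(i) on a uniformly random table. Every variable is a linear function of $W$, so every joint entropy is the dimension of a sum of row spaces. Dividing these entropies by $L$ gives a feasible point with the stated objective value.
\end{proof}

The corollary covers all Shannon-type inequalities, all non-Shannon linear information inequalities such as that of \cite{ZY}, and the Ingleton inequality. For Sum-Index, no combination of them proves a bound larger than $2\lceil\sqrt N\rceil$.

\subsection{The Tradeoff among the Players}

\begin{theorem}[Product tradeoff]\label{thm:tradeoff}
Let $t=1$.
\begin{enumerate}[(i)]
\item For every address function and all positive integers $q_1,\ldots,q_{k-1}$, the tuple
\begin{align}
\Big(q_1,\ldots,q_{k-1},\frac{N}{q_1\cdots q_{k-1}}\Big)
\end{align}
is achievable by a linear protocol.
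\item If the address function is Latin, every achievable tuple satisfies
\begin{align}
\prod_{i=1}^k\big(1+(k+1)R_i\big)>\frac Nk .
\end{align}
\end{enumerate}
\end{theorem}

Suppose that $d$ is Latin and that all $R_i\geq1$. Taking $q_i=\lfloor R_i\rfloor$ in part (i) shows that $\prod_iR_i\geq2^{k-1}N$ is sufficient for achievability. Part (ii) shows that $\prod_iR_i>N/(k(k+2)^k)$ is necessary. This gives the exponent region stated in the introduction.

\subsection{Entries of Polynomial Length}

The protocols behind the first two theorems use entries whose length is exponential in a power of the input alphabet size. An arbitrarily small loss in the exponent of the cost removes this requirement.

\begin{theorem}[Polynomial length]\label{thm:poly}
Let $c\geq1$ and $0<\gamma\leq\frac12$, and put $b=\lceil2^{(ckt+1)/\gamma}\rceil$. Suppose that $|\cX_i|\leq N^c$ for all $i$. Then for every address function and every $L\geq N^{bk^2}$, a linear protocol achieves
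\begin{align}
R^*_L(d,t)\leq k\,2^{k+1}N^{t/k+h(\gamma)}.
\end{align}
\end{theorem}

For generalized addressing one can take $c=1$. A constant $\gamma$ with $h(\gamma)\leq\delta$ gives cost $O(N^{t/k+\delta})$ with $L$ polynomial in $N$. For $N\geq16$, the choice $\gamma=1/\log\log N$ gives cost $N^{t/k+o(1)}$ with $\log L=(\log N)^{O(1)}$.

\section{An Elimination Lemma}\label{sec:elimination}

We first isolate the property of coded caching that is needed. We then show how one player can use it to remove the inputs that the player does not see.

\subsection{Delivery Codes and Tasks}

\begin{definition}\label{def:code}
A $(K,F,\rho,\mu)$ \emph{delivery code} consists of a set $\Omega$ of size $F$ and, for each \emph{user} $u\in[1:K]$, a subset $C_u\subseteq\Omega$ of size $\mu F$ and linear maps
\begin{align*}
E_u:\F_2^\Omega\to\F_2^{\rho F},\qquad D_u:\F_2^{\rho F}\to\F_2^\Omega .
\end{align*}
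Let $P_u:\F_2^\Omega\to\F_2^\Omega$ set the coordinates outside $C_u$ to zero. We require
\begin{align}
D_uE_u&=\mathrm{Id}, \label{eq:own}\\
D_uE_v&=D_uE_vP_u\qquad\text{for all }v\neq u. \label{eq:other}
\end{align}
\end{definition}

In caching terms, a transmitter sends $\sum_vE_vy_v$, and user $u$ applies $D_u$. The result is $y_u$ plus interference, and the interference involves only the coordinates in $C_u$ of the other vectors. Taking $p$-fold tensor powers of $E_u$, $D_u$ and $P_u$ preserves \eqref{eq:own} and \eqref{eq:other}. It yields a $(K,F^p,\rho^p,\mu^p)$ code, which we call the \emph{$p$-th power}.

We shall use several delivery codes at once, with index sets $\Omega_1,\ldots,\Omega_m$. Put $L=|\Omega_1|\cdots|\Omega_m|$, and regard every entry as an element of
\begin{align*}
\F_2^{\Omega_1}\otimes\cdots\otimes\F_2^{\Omega_m}.
\end{align*}
The tensor factors are called \emph{slots}. A superscript $(s)$ means that a map of the $s$-th code is applied to slot $s$, with the identity on all other slots. Maps applied to different slots commute. Each slot $s$ has a \emph{scope} $I_s\subseteq[1:k]$. Its code has at least $|\cX_{I_s}|$ users, and we identify $\cX_{I_s}$ with a subset of them.

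\begin{definition}
A \emph{task} is a family of linear functions of the table,
\begin{align}
V_x(W)=\sum_{j=1}^NA_{x,j}W_j,\qquad x\in\cX,
\end{align}
where each $A_{x,j}$ is an $L\times L$ matrix over $\F_2$.
\begin{itemize}
\item Slot $s$ is \emph{fresh} for $V$ if every $A_{x,j}$ is the tensor product of the identity on slot $s$ with a map on the other slots.
\item The task $V$ is \emph{localized} at slot $s$ if $A_{x,j}=A_{x,j}P^{(s)}_{x_{I_s}}$ for all $x$ and $j$.
\end{itemize}
\end{definition}

The \emph{initial task} is $V_x(W)=W_{d(x)}$. Each of its coefficients is zero or the identity, so every slot is fresh for it. A task that is localized at many slots depends on only a small part of the table, and that part can be sent directly.

\begin{lemma}[Direct transmission]\label{lem:direct}
Let $V$ be localized at distinct slots $s_1,\ldots,s_r$, whose codes have parameters $\mu_1,\ldots,\mu_r$. A player who sees all inputs in $I_{s_1}\cup\cdots\cup I_{s_r}$ can send $N\mu_1\cdots\mu_rL$ bits of $W$ from which the referee computes $V_x(W)$.
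\end{lemma}

\begin{proof}
Put $P_x=\prod_{l=1}^rP^{(s_l)}_{x_{I_{s_l}}}$. Then $A_{x,j}=A_{x,j}P_x$ for all $j$. The map $P_x$ keeps $\mu_1\cdots\mu_rL$ coordinates, and the player knows which ones. The player sends these coordinates of all $N$ entries.
\end{proof}

\subsection{Eliminating the Hidden Inputs}

\begin{lemma}[Elimination lemma]\label{lem:elim}
Let $V$ be a task, and let $s_1,\ldots,s_p$ be distinct fresh slots whose scopes partition a set $U\subseteq[1:k]$. Let their codes have parameters $\rho_1,\ldots,\rho_p$. Then there are a string $S_x(W)$ of $\rho_1\cdots\rho_pL$ bits, linear maps $T_x$, and tasks $V^1,\ldots,V^p$ such that
\begin{align}
V_x(W)=T_xS_x(W)+\sum_{l=1}^pV^l_x(W), \label{eq:decomposition}
\end{align}
and the following hold.
\begin{enumerate}[(a)]
\item The string $S_x(W)$ is linear in $W$ and does not depend on $x_U$.
\item The task $V^l$ is localized at $s_l$.
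\item If $V$ is localized at a slot $s$ with $I_s\cap U=\emptyset$, then so is every $V^l$.
\item Every slot other than $s_1,\ldots,s_p$ that is fresh for $V$ is fresh for every $V^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u_i=x_{I_{s_i}}$. For $v=(v_1,\ldots,v_l)\in\cX_{I_{s_1}}\times\cdots\times\cX_{I_{s_l}}$, let $x[v]$ be obtained from $x$ by replacing $u_1,\ldots,u_l$ with $v_1,\ldots,v_l$. Define
\begin{align}
S_x=\sum_{v_1,\ldots,v_p}E^{(s_1)}_{v_1}\cdots E^{(s_p)}_{v_p}V_{x[v]},\qquad
T_x=D^{(s_1)}_{u_1}\cdots D^{(s_p)}_{u_p}.
\end{align}
The sum runs over all values of the inputs in $U$, which proves (a). Applying the encoder in slot $s_l$ multiplies the length by $\rho_l$, so $S_x$ has the stated length.

For $0\leq l\leq p$, put
\begin{align}
G^l_x=\sum_{v_1,\ldots,v_l}\Big(\prod_{i=1}^l\big(D_{u_i}E_{v_i}\big)^{(s_i)}\Big)V_{x[v]} .
\end{align}
Then $G^0_x=V_x$ and $G^p_x=T_xS_x$. By \eqref{eq:own}, the terms of $G^l_x$ with $v_l=u_l$ add up to $G^{l-1}_x$. We therefore define
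\begin{align}
V^l_x=G^{l-1}_x+G^l_x=\sum_{\substack{v_1,\ldots,v_l\\ v_l\neq u_l}}\Big(\prod_{i=1}^l\big(D_{u_i}E_{v_i}\big)^{(s_i)}\Big)V_{x[v]} .
\end{align}
Summing over $l$ gives \eqref{eq:decomposition}, since the arithmetic is in $\F_2$.

The coefficient of $W_j$ in $V^l_x$ is a sum of matrices of the form
\begin{align}
B=\Big(\prod_{i=1}^l\big(D_{u_i}E_{v_i}\big)^{(s_i)}\Big)A_{x[v],j},\qquad v_l\neq u_l. \label{eq:term}
\end{align}
It suffices to check the remaining claims for each such matrix.
\begin{itemize}
\item For (b), slot $s_l$ is fresh for $V$, so $P^{(s_l)}_{u_l}$ commutes with $A_{x[v],j}$. By \eqref{eq:other}, it is then absorbed by the factor $(D_{u_l}E_{v_l})^{(s_l)}$. Hence $BP^{(s_l)}_{u_l}=B$.
\item For (c), the inputs $x[v]$ and $x$ agree on $I_s$. Hence $A_{x[v],j}P^{(s)}_{x_{I_s}}=A_{x[v],j}$, and the same identity holds for $B$.
\item For (d), every factor in \eqref{eq:term} acts as the identity on the slot in question.
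\end{itemize}
This completes the proof.
\end{proof}

Claim (c) is what lets the savings of different players multiply. A player who sees the inputs in $I_s$ does not vary them, and so preserves the localization already obtained at slot $s$.

\subsection{A Cyclic Schedule}

We now arrange the eliminations so that every task eventually becomes small enough for direct transmission. Two examples come first.

\smallskip
{\em \noindent\textbf{Example:} Let $(k,t)=(3,1)$. Use two slots, with scopes $\{1\}$ and $\{2\}$, each carrying a $(K,F,\rho,\mu)$ code. Player 1 eliminates $x_1$ at cost $\rho$, and leaves one task localized at the first slot. Player 2 eliminates $x_2$ from that task at cost $\rho$, and leaves one task localized at both slots. Player 3 sees $x_1$ and $x_2$, and completes it at cost $N\mu^2$. If $\rho=1/\mu=N^{1/3}$, all three costs equal $N^{1/3}$.}

\smallskip
{\em \noindent\textbf{Example:} Let $(k,t)=(5,3)$, so that each player sees two adjacent inputs. The player who misses $\{1,2,3\}$ eliminates these inputs using the scopes $\{1,2\}$ and $\{3\}$. The first resulting task is completed by the player who sees $\{1,2\}$. The second goes to the player who misses $\{4,5,1\}$, who uses the scopes $\{4\}$ and $\{5,1\}$. The two tasks that remain are completed by the players who see $\{3,4\}$ and $\{5,1\}$.}

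\smallskip
\begin{proposition}\label{prop:schedule}
Let $g=k-t$. Suppose that a $(K,F,\rho,\mu)$ delivery code exists with $K\geq|\cX_I|$ for every $I$ of size at most $t$. Then every address function has a linear protocol with entry length at most $F^{gt}$ and cost at most
\begin{align}
g\rho^t+tN\mu^g . \label{eq:schedule}
\end{align}
\end{proposition}

\begin{proof}
All intervals in this proof are cyclic intervals of $[1:k]$. A slot whose scope is an interval $I$ will carry the $|I|$-th power of the given code. Say that a task \emph{covers} an interval $J$ if it is localized at a collection of slots whose scopes partition $J$. Every task covers the empty interval.

Suppose that a task covers an interval $J$ of length $g$. The complement of $J$ is some $U_i$, so player $i$ sees all inputs in $J$. By Lemma~\ref{lem:direct}, this player completes the task at cost $N\mu^g$.

We maintain one pending task, which covers an interval $J$ of length $a<g$ and for which all unused slots are fresh. At the start it is the initial task, with $a=0$. One step proceeds as follows.
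\begin{enumerate}
\item Let $U$ be the interval of length $t$ immediately after $J$. At the first step, take $U=U_1$. Since $a+t<k$, the intervals $J$ and $U$ are disjoint.
\item Cut the interval $J\cup U$, starting from its beginning, into segments of length $g$ and a last segment of length $a'=(a+t)\bmod g$. Omit the last segment if $a'=0$. The first segment properly contains $J$. The intersections of the segments with $U$ therefore form a partition of $U$ into nonempty intervals.
\item Apply Lemma~\ref{lem:elim} with one unused slot for each part of this partition. The player who misses $U$ sends the string $S_x(W)$, at cost $\rho^t$.
\end{enumerate}
By claims (b) and (c) of the lemma, $V^1$ covers the first segment. By claim (b), $V^l$ covers the $l$-th segment for each $l\geq2$. The tasks that cover segments of length $g$ are completed directly. If $a'>0$, the last task becomes the pending one, and claim (d) shows that the unused slots are still fresh. If $a'=0$, the procedure stops.

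After $j$ steps, the value of $a'$ is $jt\bmod g$. The procedure thus stops after some number $j_0\leq g$ of steps. In each step, $a+t-a'$ equals $g$ times the number of tasks completed. Adding over the steps shows that $j_0t/g\leq t$ tasks are completed in total. This gives the cost \eqref{eq:schedule}.

The schedule does not depend on $W$ or $x$, so its slots can be fixed in advance. The slots of one step have sizes whose product is $F^t$, and hence $L=F^{j_0t}\leq F^{gt}$. Each player sends the concatenation of the strings assigned to it. None of these strings depends on another player's message, so they can all be sent simultaneously. The referee knows $x$ and recovers $W_{d(x)}$ by repeated use of \eqref{eq:decomposition}.
\end{proof}

\begin{remark}
The only property of the initial task used here is that every slot is fresh for it. All upper bounds in this paper therefore also hold when the referee must output an arbitrary combination $\sum_ja_{x,j}W_j$ with $a_{x,j}\in\F_2$.
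\end{remark}

\section{Two Codes and the Upper Bounds}\label{sec:codes}

Proposition~\ref{prop:schedule} calls for delivery codes with $\rho\mu$ close to $1$, even when $K$ is much larger than $\rho$. The first code below has $\rho\mu=1$. The second allows a somewhat larger product and has a much smaller $F$.

\subsection{Construction-A: $\rho\mu=1$}

This is a version of the array in \cite{YCTC}, written in the form that Definition~\ref{def:code} requires.

\smallskip
{\em \noindent\textbf{Example:} Let $K=2$ and $\Omega=\{00,01,10,11\}$, with $C_1=\{00,01\}$ and $C_2=\{00,10\}$. The vector $E_1y+E_2y'$ has coordinates indexed by pairs $(\sigma,a)$, as follows.
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
$\sigma$ & $a=0$ & $a=1$\\ \hline
$00$ & $y(00)+y'(00)$ & $y(10)+y'(01)$\\ \hline
$01$ & $y(01)$ & $y(11)$\\ \hline
$10$ & $y'(10)$ & $y'(11)$\\ \hline
$11$ & $0$ & $0$\\ \hline
\end{tabular}
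\end{center}
User 1 reads the rows $00$ and $01$. They contain all of $y$, and the interference involves only coordinates in $C_1$. User 2 reads the rows $00$ and $10$ in the same way. Here $\rho=2$ and $\mu=\frac12$, and the general construction keeps these values for any number of users.}

\smallskip
Fix positive integers $q$ and $K$, and let $\Omega=\Z_q^K$. Write $\omega^{u\leftarrow a}$ for the vector $\omega$ with its $u$-th coordinate replaced by $a$.
\begin{itemize}
\item \textbf{Placement:} Let $C_u=\{\omega:\omega_u=0\}$.
\item \textbf{Delivery:} For $(\sigma,a)\in\Omega\times\Z_q$, let
\begin{align}
(E_uy)(\sigma,a)=
\begin{cases}
y(\sigma^{u\leftarrow a}),&\text{if }\sigma_u=0,\\
0,&\text{otherwise.}
\end{cases}
\end{align}
\item \textbf{Decoding:} Let $(D_uz)(\omega)=z(\omega^{u\leftarrow0},\omega_u)$.
\end{itemize}

\begin{lemma}\label{lem:A}
Construction-A is a $(K,q^K,q,1/q)$ delivery code.
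\end{lemma}

\begin{proof}
The sizes are immediate. Fix $\omega$, and put $\sigma=\omega^{u\leftarrow0}$ and $a=\omega_u$. Then $(D_uE_uy)(\omega)=y(\sigma^{u\leftarrow a})=y(\omega)$, which is \eqref{eq:own}. For $v\neq u$, the value $(D_uE_vy)(\omega)$ is either $0$ or $y(\sigma^{v\leftarrow a})$. The vector $\sigma^{v\leftarrow a}$ has $u$-th coordinate zero, so it lies in $C_u$. This gives \eqref{eq:other}.
\end{proof}

\subsection{Construction-B: Small $F$}

The size of $F$ in Construction-A comes from giving each user its own coordinate. We now give each user a block of $\ell$ binary coordinates, and allow different blocks to overlap slightly. The blocks are obtained from the following standard fact.

\begin{lemma}\label{lem:words}
Let $\ell,\tau,b,K$ be integers with $0\leq\tau<\ell$, $b\geq1$, $K\geq1$ and $b^{\tau+1}\geq2^\ell K$. Then there are $K$ words in $[1:b]^\ell$, any two of which agree in at most $\tau$ positions.
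\end{lemma}

\begin{proof}
See Appendix~\ref{app:words}.
\end{proof}

Let $c_1,\ldots,c_K$ be such words. Let $\Omega$ be the set of binary arrays indexed by $[1:\ell]\times[1:b]$. The \emph{block} of user $u$ is
\begin{align}
B_u=\{(i,c_u(i)):i\in[1:\ell]\},
\end{align}
so that $|B_u\cap B_v|\leq\tau$ for $u\neq v$. For $\omega\in\Omega$, let $\omega|_u\in\{0,1\}^\ell$ list the bits of $\omega$ on $B_u$. For $a\in\{0,1\}^\ell$, let $\omega^{u\leftarrow a}$ be obtained by overwriting these bits with $a$.
\begin{itemize}
\item \textbf{Placement:} Let $C_u$ consist of the arrays $\omega$ for which $\omega|_u$ has at most $\tau$ ones.
\item \textbf{Delivery:} For $(\sigma,a)\in\Omega\times\{0,1\}^\ell$, let
\begin{align}
(E_uy)(\sigma,a)=
\begin{cases}
y(\sigma^{u\leftarrow a}),&\text{if }\sigma|_u=0,\\
0,&\text{otherwise.}
\end{cases}
\end{align}
\item \textbf{Decoding:} Let $(D_uz)(\omega)=z(\omega^{u\leftarrow0},\omega|_u)$.
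\end{itemize}

\begin{lemma}\label{lem:B}
Construction-B is a $(K,2^{\ell b},2^\ell,\mu)$ delivery code with
\begin{align}
\mu=2^{-\ell}\sum_{i=0}^{\tau}\binom{\ell}{i}.
\end{align}
\end{lemma}

\begin{proof}
The sizes are again immediate. Fix $\omega$, and put $\sigma=\omega^{u\leftarrow0}$ and $a=\omega|_u$. As before, $(D_uE_uy)(\omega)=y(\omega)$. For $v\neq u$, the value $(D_uE_vy)(\omega)$ is either $0$ or $y(\sigma^{v\leftarrow a})$. The array $\sigma$ vanishes on $B_u$, and overwriting $B_v$ changes at most $\tau$ bits of $B_u$. Hence $\sigma^{v\leftarrow a}\in C_u$, which gives \eqref{eq:other}.
\end{proof}

\subsection{Applying the Elimination Lemma}\label{sec:apply}

\begin{proof}[Proof of Theorem~\ref{thm:order}(i)]
Use Construction-A with $q=\lceil N^{1/k}\rceil$ and $K=|\cX|$ in Proposition~\ref{prop:schedule}. Since $N\leq q^k$, the cost is at most
\begin{align*}
gq^t+tNq^{-g}\leq(g+t)q^t=kq^t .
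\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(i)]
Use $k-1$ slots. Slot $i$ has scope $\{i\}$ and carries Construction-A with $q=q_i$ and $K=|\cX_i|$. Start from the initial task, and apply Lemma~\ref{lem:elim} with $p=1$ and $U=\{i\}$ for $i=1,\ldots,k-1$ in turn. In step $i$, player $i$ sends a string at cost $q_i$. By claims (b)--(d), the one remaining task is then localized at slots $1,\ldots,i$, and the later slots are fresh for it. Player $k$ sees $x_1,\ldots,x_{k-1}$. By Lemma~\ref{lem:direct}, it completes the last task at cost $N/(q_1\cdots q_{k-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Put
\begin{align*}
\ell=\Big\lceil\frac{\log N}{k}\Big\rceil,\qquad\tau=\lfloor\gamma\ell\rfloor,\qquad K=\lfloor N^{ct}\rfloor .
\end{align*}
Then $\tau<\ell$, $\tau+1>\gamma\ell$ and $K\leq2^{ckt\ell}$. It follows that
\begin{align*}
b^{\tau+1}\geq2^{(ckt+1)\ell}\geq2^\ell K ,
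\end{align*}
so Construction-B is available. It has $\rho=2^\ell$. The usual entropy bound on binomial sums, valid for $\gamma\leq\frac12$, gives $\mu\leq2^{-\ell(1-h(\gamma))}$.

Since $N\leq2^{k\ell}$, both $\rho^t$ and $N\mu^g$ are at most $2^{\ell(t+gh(\gamma))}$. We also have $2^\ell\leq2N^{1/k}$ and $t+gh(\gamma)\leq k$. Proposition~\ref{prop:schedule} therefore gives a linear protocol of cost at most
\begin{align}
k\,2^{\ell(t+gh(\gamma))}\leq k\,2^kN^{(t+gh(\gamma))/k}\leq k\,2^kN^{t/k+h(\gamma)} .
\end{align}
Because $N\geq2$ and $k\geq2$, we have $\ell\leq\log N$. The entry length $L_0$ of this protocol thus satisfies
\begin{align*}
L_0\leq2^{\ell bgt}\leq N^{bk^2}.
\end{align*}
For $L\geq L_0$, inequality \eqref{eq:padding} increases the cost by a factor of at most $2$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{A Bound for Every Entry Length}

The argument follows \cite{BKL,BGKL,PRS}. One restricts the inputs to a box on which many entries are addressed but few different messages are sent. Choosing the box at random handles all Latin address functions at once.

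\begin{lemma}\label{lem:box}
Let $d$ be Latin, let $n_1,\ldots,n_k$ be positive integers, and put $n=n_1\cdots n_k$. Every protocol satisfies
\begin{align}
\sum_{i=1}^k\frac{R_i}{\prod_{j\in U_i}n_j}\geq\frac{N}{N+n-1}. \label{eq:box}
\end{align}
\end{lemma}

\begin{proof}
For each $i\in[1:k]$ and $a\in[1:n_i]$, choose $\xi_i(a)$ uniformly from $\cX_i$, with all choices independent. For $u$ in the box $[1:n_1]\times\cdots\times[1:n_k]$, put
\begin{align*}
\xi(u)=\big(\xi_1(u_1),\ldots,\xi_k(u_k)\big).
\end{align*}
Suppose that $u_i\neq u'_i$, and condition on all choices except $\xi_i(u_i)$. Then $d(\xi(u'))$ is fixed, while $d(\xi(u))$ is uniform because $d$ is Latin. The two addresses therefore coincide with probability $1/N$.

The expected number of ordered pairs $(u,u')$ with equal addresses, including those with $u=u'$, is thus $n+n(n-1)/N$. Fix a choice for which the number of such pairs is at most this value. Let $\cJ$ be the set of addresses that occur on the box. By the Cauchy--Schwarz inequality,
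\begin{align}
|\cJ|\geq\frac{n^2}{n+n(n-1)/N}=\frac{nN}{N+n-1}. \label{eq:distinct}
\end{align}

Now let $W$ be uniformly random, and let $\cM$ be the collection of all messages sent on the inputs $\xi(u)$. The message of player $i$ does not depend on $u_{U_i}$, so this player contributes at most $n/\prod_{j\in U_i}n_j$ messages. The collection $\cM$ determines $W_j$ for every $j\in\cJ$. Hence
\begin{align}
\sum_{i=1}^k\frac{nR_iL}{\prod_{j\in U_i}n_j}\geq H(\cM)\geq H(W_{\cJ})=|\cJ|L . \label{eq:entropy}
\end{align}
Combining \eqref{eq:distinct} and \eqref{eq:entropy} gives \eqref{eq:box}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(ii)]
Take $n_i=\lfloor N^{1/k}\rfloor$ for all $i$. Then $n\leq N$, so the right side of \eqref{eq:box} exceeds $\frac12$. The left side is the cost divided by $\lfloor N^{1/k}\rfloor^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(ii)]
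Take $n_i=\lfloor(k+1)R_i\rfloor+1$. With $t=1$, the left side of \eqref{eq:box} is less than $k/(k+1)$. This forces $n>N/k$. Finally, $n\leq\prod_i(1+(k+1)R_i)$.
\end{proof}

\begin{remark}
Randomization does not change the order for long entries. Suppose that the parties share randomness $\Theta$, and that the error probability is at most $\epsilon$ for each $W$ and $x$. Fano's inequality gives $H(W_j\,|\,\cM,\Theta)\leq1+\epsilon L$ for each $j\in\cJ$. Then $H(\cM)\geq|\cJ|(L-1-\epsilon L)$, and \eqref{eq:box} holds with its right side multiplied by $1-\epsilon-1/L$.
\end{remark}

\subsection{A Bound for Short Entries}

Theorem~\ref{thm:poly} applies to all address functions whose input sets have polynomial size. In that generality, linear protocols cannot work with entries of subpolynomial length.

\begin{proposition}\label{prop:short}
Let $|\cX_i|=X$ for all $i$, where $X\geq kN^2L^2$. For all but a fraction $2^{-X^k/2}$ of the address functions, every linear protocol with entry length $L$ has cost greater than $N/2$.
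\end{proposition}

\begin{proof}
See Appendix~\ref{app:short}.
\end{proof}

For example, let $X=N^c$ for an integer $c\geq3$. For almost every address function, the linear cost exceeds $N/2$ when $L=\lfloor N^{c/2-1}/\sqrt k\rfloor$ and $N$ is large. By Theorem~\ref{thm:poly}, it falls to $O(N^{t/k+\delta})$ once $L$ is a sufficiently large power of $N$. The proposition concerns general address functions, and it says nothing about those defined by groups.

\section{Conclusion}\label{sec:conclusion}

We determined the order of the simultaneous messages cost of generalized addressing with long entries. It is $N^{1/k}$ for every group and every fixed number $k$ of players, and $N^{t/k}$ when each player misses $t$ consecutive inputs. We also determined the exponent region for the individual costs when $t=1$, and showed that entries of polynomial length suffice to approach the optimal exponent.

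Three questions remain. The cost for single-bit entries is still unknown, and by Corollary~\ref{cor:lp} linear information inequalities alone cannot raise the order of its lower bound. The two bounds in Theorem~\ref{thm:order} differ asymptotically by a factor of $2k$, so the exact constant is open. Finally, the proof of Lemma~\ref{lem:box} applies to an arbitrary family of hidden sets, and we do not know whether it always gives the right exponent.

\appendices

\section{Proof of Lemma~\ref{lem:words}}\label{app:words}
Choose the words one at a time. The number of words that agree with a given word in at least $\tau+1$ positions, including the word itself, is at most
\begin{align*}
\binom{\ell}{\tau+1}b^{\ell-\tau-1}\leq2^\ell b^{\ell-\tau-1}.
\end{align*}
As long as fewer than $K$ words have been chosen, fewer than $K2^\ell b^{\ell-\tau-1}\leq b^\ell$ words are excluded. Another word can therefore be added.

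\section{Proof of Proposition~\ref{prop:short}}\label{app:short}
Consider linear protocols of cost at most $N/2$. After adding zero rows, each message is described by a binary matrix with $\lfloor NL/2\rfloor$ rows and $NL$ columns. Each player sees at most $k-1$ inputs, so a protocol uses at most $kX^{k-1}$ such matrices. The number of possible collections of matrices is at most
\begin{align}
2^{kX^{k-1}N^2L^2/2}\leq2^{X^k/2}. \label{eq:encoders}
\end{align}

Fix the collection of one such protocol, and fix an input $x$. The rows of the $k$ matrices used at $x$ span a space of dimension at most $NL/2$. If the messages determine $W_j$ for every table, this space contains the $L$ coordinate functionals of $W_j$. The functionals of different entries are linearly independent, so at most $N/2$ entries are determined at $x$.

The collection therefore serves at most $(N/2)^{X^k}$ of the $N^{X^k}$ address functions, which is a fraction $2^{-X^k}$. A union bound using \eqref{eq:encoders} completes the proof.

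\end{document}
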